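\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Prime divisors of class numbers]{Prime divisors of class numbers in cyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_{p,n}$ be the class number of the $n$th layer of the cyclotomic $\Z_p$-extension of $\Q$. It is conjectured that $h_{p,n}=1$ for all $p$ and $n$. For every odd $p$, we prove that a prime $\ell$ can divide $h_{p,n}/h_{p,n-1}$ only if $n<(\phi(p-1)+1)(s+2)$, where $p^s$ exactly divides $\ell^{p-1}-1$. This is a form of Washington's theorem in which the size of $\ell$ plays no role. We also prove that, for every $p$, only $O(\tau(p-1)\sqrt{pX})$ primes up to $X$ divide any of the $h_{p,n}$. Both results are unconditional.
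\end{abstract}

\maketitle

\section{Introduction}
For a prime $p$, the cyclotomic $\Z_p$-extension of the rationals is the tower $\Q=\B_{p,0}\subset\B_{p,1}\subset\cdots$, where $\B_{p,n}$ is the real subfield of degree $p^n$ of $\Q(\zeta_{p^{n+1}})$, or of $\Q(\zeta_{2^{n+2}})$ if $p=2$. We write $h_{p,n}$ for its class number. Since $p$ is totally ramified, $h_{p,n-1}$ divides $h_{p,n}$. Weber for $p=2$, and Iwasawa \cite{Iwasawa} in general, proved that $p\nmid h_{p,n}$. The following statement was raised as a question by Coates \cite{Coates} and conjectured by Miller \cite{Miller}.

\begin{conjecture}[Coates, Miller]\label{Conj}
We have $h_{p,n}=1$ for all $p$ and $n$.
\end{conjecture}

Miller supported the conjecture with the Cohen-Lenstra heuristics and proved it for $\B_{13,1}$, $\B_{17,1}$ and $\B_{19,1}$. It has since been verified for $\B_{23,1}$ by Chakkour and Kim (see \cite{Ueki}) and for $\B_{2,7}$ by Grantham and Smith \cite{GS}. Ueki \cite{Ueki} has added $\B_{3,4}$, $\B_{5,3}$, $\B_{7,2}$ and the fields $\B_{p,1}$ with $29\le p\le59$. Each of these cases requires its own large computation.

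We add no field to this list. Our aim is to treat all layers at once, by restricting the primes that could divide their class numbers. For a prime $\ell\ne p$, let $s_p(\ell)$ be the exponent of $p$ in $\ell^{p-1}-1$, or in $\ell^2-1$ if $p=2$. Two general theorems of this kind are known, the first from \cite{Washington} and the second from \cite{Horie1,Horie2}.

\begin{theorem}[Washington]\label{Wash}
For distinct primes $p$ and $\ell$, there are only finitely many $n$ such that $\ell$ divides $h_{p,n}/h_{p,n-1}$.
\end{theorem}

\begin{theorem}[Horie]\label{Hor}
Given $p$ and $s$, only finitely many primes $\ell$ with $s_p(\ell)=s$ divide some $h_{p,n}$. Consequently, for each $p$, the primes dividing some $h_{p,n}$ have density zero.
\end{theorem}

Both theorems have been made effective. The bounds for $n$ in Theorem \ref{Wash} that we know of grow like $\log\ell$; see Horie and Horie \cite{HH}, Fukuda and Komatsu \cite{FK}, and Ichimura and Nakajima \cite{IN}. The bounds in Theorem \ref{Hor}, as sharpened by Morisawa and Okazaki \cite{MO}, have the shape $\log\ell\ll_p sp^s$. Together they show that a prime with $s_p(\ell)=s$ can divide $h_{p,n}/h_{p,n-1}$ only if $n\ll_p sp^s$.

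Our first result replaces this exponential function of $s$ by a linear one. It applies equally to the class number $h^+_{p,n}$ of the maximal real subfield of $\Q(\zeta_{p^{n+1}})$, which is the subject of a conjecture of Buhler, Pomerance and Robertson \cite{BPR}.

\begin{theorem}\label{Layers}
Let $p$ be an odd prime, let $\ell\ne p$ be a prime, and let $n\ge1$. If $\ell$ divides $h_{p,n}/h_{p,n-1}$ or $h^+_{p,n}/h^+_{p,n-1}$, then
\[n<\bigl(\phi(p-1)+1\bigr)\bigl(s_p(\ell)+2\bigr).\]
\end{theorem}

Thus, for fixed $p$ and large $n$, every prime factor of $h_{p,n}/h_{p,n-1}$ satisfies $\ell^{p-1}\equiv1$ to a modulus that is at least a fixed positive power of the degree $p^n$. The earlier bounds give a modulus of order $n/\log n$.

Our second result is a square-root saving in Horie's density theorem, uniform in $p$. Here $\tau$ is the divisor function.

\begin{theorem}\label{Count}
For every prime $p$ and every $X\ge2$,
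\[\#\{\ell\le X \text{ prime} : \ell\mid h_{p,n}\text{ for some }n\}\ll\tau(p-1)\sqrt{pX},\]
with an absolute and effective implied constant.
\end{theorem}

The proof of Theorem \ref{Layers} begins, as in Horie's work \cite{Horie1}, with a short product of cyclotomic numbers that is an $\ell$th power $\gamma^\ell$. The effective proofs cited above go on to work modulo $\ell$, and this is where the size of $\ell$ enters. We use only that the exponents $a/\ell$ occurring in $\gamma$ are $p$-adic integers lying in $[0,1)$. The first fact makes certain determinants divisible by a large power of $p$, and the second makes them small, so they vanish. This step is modelled on the rationality criterion of Borel and Dwork \cite{Dwork}. It expresses $\gamma$ as a rational function of low degree in a root of unity, which Rolle's theorem shows to be impossible.

In Section 2 we construct $\gamma$, and in Section 3 we reduce to a problem in one variable. Sections 4 and 5 contain the $p$-adic and archimedean estimates. Theorem \ref{Layers} is proved in Section 6 and Theorem \ref{Count} in Section 7. Section 8 summarizes the results and what remains open.

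\section{Cyclotomic units and $\ell$th powers}
In Sections 2 to 6, $p$ is odd, $\ell\ne p$ is prime, $s=s_p(\ell)$ and $n\ge s$. We put
\[r=\frac{p-1}2,\qquad d=\phi(p-1),\qquad m=p^s,\qquad N=p^{n+1},\]
and note that $d\le r$. Let $\zeta=\exp(2\pi i/N)$ and $K=\Q(\zeta)$. We write $\mu_t$ for the group of $t$th roots of unity in $\C$, and $H$ for the group of $(p-1)$th roots of unity in $\Z_p$. A \emph{half system} is a set of representatives $\omega_1,\dots,\omega_r$ for $H/\{\pm1\}$.

\begin{lemma}\label{Power}
Suppose that $\ell$ divides $h_{p,n}/h_{p,n-1}$ or $h^+_{p,n}/h^+_{p,n-1}$. Then for any half system there are $\gamma\in\OO_K$ and integers $0\le a_{j,z}<\ell$, not all zero, such that
\begin{equation}\label{gamma}
\gamma^\ell=\pm\prod_{j=1}^r\prod_{z\in\mu_m}(1-z\zeta^{\omega_j})^{a_{j,z}}.
\end{equation}
Moreover, for each $j$, the sum of the $a_{j,z}$ over any coset of $\mu_p$ in $\mu_m$ is divisible by $\ell$.
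\end{lemma}

\begin{proof}
Let $K^+$ be the maximal real subfield of $K$. Its Galois group $G$ is cyclic of order $rp^n$. Let $\sigma\in G$ have order $p$, and put $\ee=(1+\sigma+\dots+\sigma^{p-1})/p\in\Z_\ell[G]$. If $A$ is the $\ell$-class group of $K^+$ or of $\B_{p,n}$, then $\ee A$ is isomorphic to the $\ell$-class group of the preceding layer, because $\ell\ne p$. The norm from $K^+$ to $\B_{p,n}$ is $G$-equivariant, and it is surjective on class groups because $p$ is totally ramified. So in either case $\ell$ divides $h^+_{p,n}/h^+_{p,n-1}$.

Let $E$ be the unit group of $K$ modulo roots of unity. Let $I$ be the augmentation ideal of $\Z[G]$, and let $C=(1-\zeta)^I\subset E$. Then $[E:C]=h^+_{p,n}$ by \cite[Corollary 4.13, Lemma 8.1, Theorem 8.2]{Book}. The norm of $1-\zeta$ to $\Q(\zeta^p)$ is $1-\zeta^p$, so $\ee(E/C\otimes\Z_\ell)$ is the corresponding group for the preceding layer. Hence $(1-\ee)(E/C\otimes\Z_\ell)\ne0$.

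The classes $\alpha\in I/\ell I$ with $(1-\zeta)^\alpha\in E^\ell$ form an ideal $\mathfrak J$ of $\F_\ell[G]$. Since $E$ is torsion-free, taking $\ell$th roots maps $\mathfrak J$ equivariantly onto the $\ell$-torsion of $E/C$. Thus $(1-\ee)\mathfrak J\ne0$. Write $\F_\ell[G]=\F_\ell[T]/(T^{rp^n}-1)$. The nonzero ideal $(1-\ee)\mathfrak J$ contains an element
\[\alpha=(T^{rp^n}-1)/\Pi(T),\]
where $\Pi$ is a monic irreducible factor of $T^{rp^n}-1$.

Since $\ee\alpha=0$, any root $\lambda$ of $\Pi$ has order $r'p^n$ with $r'\mid r$. The integer $\ell^{(p-1)\phi(r')}-1$ is divisible by $r'$ and exactly divisible by $p^s$. So the powers of $\ell$ cover every class modulo $r'p^n$ that is $1$ modulo $r'm$. The conjugates of $\lambda$ therefore include its products with all $p^{n-s}$th roots of unity. It follows that $\Pi$, and hence $\alpha$, is a polynomial in $T^{p^{n-s}}$.

Thus $\alpha$ is supported on the subgroup of $G$ of order $rm$. Its elements are represented by the automorphisms $\zeta\mapsto z\zeta^{\omega_j}$ with $z\in\mu_m$. Let $a_{j,z}\in[0,\ell)$ lift the coefficients of $\alpha$. The condition on cosets is the equation $\ee\alpha=0$. Since $\alpha\in\mathfrak J$, the product in \eqref{gamma} is a root of unity times an $\ell$th power in $K$. Every element of $\mu_N$ is an $\ell$th power, so \eqref{gamma} follows.
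\end{proof}

\section{Reduction to one variable}
We next express all the $\zeta^{\omega_j}$, up to roots of unity in a subfield, as small powers of a single root of unity.

\begin{lemma}\label{Approx}
Put $F=N/m$ and $\varepsilon=r^{5/4}F^{-1/d}$, and suppose that $\varepsilon<1$. Then there are a half system, a divisor $f>1$ of $F$, an integer $b$ prime to $p$, and distinct positive integers $b_1,\dots,b_r$ prime to $p$, such that
\[b_j\equiv b\omega_j\pmod f,\qquad b_1+\dots+b_r\le\varepsilon f.\]
\end{lemma}

\begin{proof}
The ring $\Z[H]\subset\Z_p$ is the ring of integers of a cyclotomic field of degree $d$. Its discriminant $\Delta$ satisfies
\[|\Delta|^{1/d}=\prod_{q^t\,\|\,p-1}q^{t-1/(q-1)}\ge\prod_{q^t\,\|\,p-1}\phi(q^t)^{1/2}=d^{1/2}.\]
The linear maps $\lambda\colon\Z[H]\to\Z$ are the maps $y\mapsto\Tr(\alpha y)$ with $\alpha$ in the inverse different. They form a lattice of covolume $|\Delta|^{-1/2}$ for the quadratic form $\Tr(\alpha\bar\alpha)$. Those with $\lambda(y)\equiv\lambda(1)y\pmod{F\Z_p}$ for all $y$ form a sublattice of index $F^{d-1}$. By Minkowski's theorem for a cube, this sublattice contains a nonzero $\lambda$ with
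\[\Tr(\alpha\bar\alpha)\le d\,|\Delta|^{-1/d}F^{2-2/d}\le r^{1/2}F^{2-2/d}.\]
The $d$ complex embeddings restrict to distinct characters of $H$, so $\sum_{\omega\in H}\lambda(\omega)^2=2r\Tr(\alpha\bar\alpha)$. By the Cauchy-Schwarz inequality, for any half system,
\[0<\sum_j|\lambda(\omega_j)|\le r\Tr(\alpha\bar\alpha)^{1/2}\le\varepsilon F<F.\]
Hence $F\nmid\lambda(1)$, and the exact power $p^v$ dividing $\lambda(1)$ exactly divides every $\lambda(\omega)$. Choose the half system with all $\lambda(\omega_j)>0$, and put $f=F/p^v$, $b=\lambda(1)/p^v$ and $b_j=\lambda(\omega_j)/p^v$. The $b_j$ are distinct because they are distinct modulo $p$.
\end{proof}

Assume now the hypotheses of both lemmas, and apply Lemma \ref{Power} to this half system. Let $x$ be the primitive $N$th root of unity with $x^b=\zeta$, and let $k=\Q(\mu_{N/f})$. Then $k$ contains $\mu_m$, and $1,x,\dots,x^{f-1}$ is a basis of $\OO_K$ over $\OO_k$. We have
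\[x_j:=\zeta^{\omega_j}=\xi_jx^{b_j}\qquad\text{with }\xi_j\in\mu_{N/f}.\]
Put
\[\delta_{j,z}=\frac{a_{j,z}}\ell,\qquad M=m\sum_jb_j,\qquad\kappa=\lceil\sqrt{3r}\,\rceil+2,\qquad w=\kappa M.\]

\begin{proposition}\label{Key}
In this situation, $f\le4(\kappa+1)M$.
\end{proposition}

Until the proof is completed in Section 6, we suppose that $f>4(\kappa+1)M$. Write
\[\gamma x^i=\sum_{t=0}^{f-1}c_{t,i}\,x^t\qquad(0\le i<w,\ c_{t,i}\in\OO_k).\]
Let $\mathbf C$ be the $f\times w$ matrix $(c_{t,i})$, and let $\mathbf C'$ be the submatrix formed by the rows with $t\ge w+M$.

\section{A $p$-adic estimate}
Let $\oo$ and $\widehat\OO$ be the completions of $\OO_k$ and $\OO_K$ at their unique primes above $p$. Put $Y=\prod_j(1-x_j^m)$. This is a polynomial in $x$ over $\OO_k$ of degree $M$, and its leading coefficient is a unit.

\begin{lemma}\label{Congruence}
For every integer $J\ge0$, the element $Y^J\gamma$ is congruent modulo $m^J\widehat\OO$ to a polynomial in $x$ over $\oo$ of degree at most $(J+1)M$.
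\end{lemma}

\begin{proof}
Fix $j$, and write $y=x_j$ and $\pi=1-\zeta_p$. For $z\in\mu_m$ put $u_z=\pi/(1-zy)$. Since $zy$ has order $N\ge p^2$, the element $u_z$ lies in the maximal ideal of $\widehat\OO$. For $z\ne z'$,
\[u_zu_{z'}=\frac{\pi}{z-z'}(zu_z-z'u_{z'}),\qquad\frac\pi{z-z'}\in\oo.\]
By induction on the degree of a monomial, the ring $R=\oo[u_z:z\in\mu_m]$ is therefore spanned over $\oo$ by the pure powers $u_z^i$ with $i\ge0$.

For $\xi\in\mu_p$ we have
\[\frac{1-\xi zy}{1-zy}=1+\frac{1-\xi}\pi(u_z-\pi).\]
As $\delta_{j,\xi z}\in\Z_p$, the binomial series for the $\delta_{j,\xi z}$th power of this quotient converges to an element of the closure $\overline R$ of $R$. Let $z$ run over representatives of $\mu_m/\mu_p$. The sums $\sum_{\xi\in\mu_p}\delta_{j,\xi z}$ are integers between $0$ and $p$, so
\[\prod_{z\in\mu_m}(1-zy)^{a_{j,z}}=\bigl(P_j(y)\Psi_j\bigr)^\ell,\]
where $P_j$ is a polynomial over $\oo$ of degree at most $m$, and $\Psi_j\in\overline R$.

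We claim that
\begin{equation}\label{claim}
(1-y^m)^J\,\overline R\subset\sum_{t=0}^{Jm}\oo\,y^t+m^J\widehat\OO.
\end{equation}
The right side is a closed $\oo$-module, so it suffices to consider $(1-y^m)^Ju_z^i$. Write $(1-(1-T)^m)^J=\sum_tc_tT^t$ in $\Z[T]$. For $t\ge1$ we have $\pi^t/t\in\oo$, so $\binom mt\pi^t=m\binom{m-1}{t-1}\pi^t/t$ lies in $m\oo$. Thus $1-(1-\pi T)^m\in m\oo[T]$, and $c_t\pi^t\in m^J\oo$ for all $t$. Substituting $T=1-zy$ gives
\[(1-y^m)^Ju_z^i=\sum_{t\ge i}c_t\pi^i(1-zy)^{t-i}+\sum_{t<i}c_t\pi^tu_z^{i-t}.\]
The first sum is a polynomial in $y$ of degree at most $Jm$, and the second lies in $m^J\widehat\OO$. This proves \eqref{claim}.

By \eqref{gamma}, the quotient of $\gamma$ by $\prod_jP_j(x_j)\Psi_j$ is a $2\ell$th root of unity in $\Q_p(\zeta)$. It lies in $\Z_p$, since $p\nmid2\ell$ and the extension is totally ramified. By \eqref{claim}, each $(1-x_j^m)^JP_j(x_j)\Psi_j$ is congruent to a polynomial in $x$ of degree at most $(J+1)mb_j$. Multiplying over $j$ proves the lemma.
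\end{proof}

\begin{lemma}\label{Divisible}
Every $w\times w$ minor of $\mathbf C'$ is divisible in $\OO_k$ by $m^{M\kappa(\kappa-1)/2}$.
\end{lemma}

\begin{proof}
The polynomials $x^iY^J$ with $0\le i<M$ and $0\le J<\kappa$ have degrees $0,1,\dots,w-1$ and unit leading coefficients. So a unimodular column operation turns the columns of $\mathbf C$ into the coordinate vectors of the elements $x^iY^J\gamma$. By Lemma \ref{Congruence}, such an element is congruent modulo $m^J$ to a polynomial of degree less than $(J+2)M\le w+M$. Its coordinates with $t\ge w+M$ are therefore divisible by $m^J$. Each value of $J$ occurs in $M$ columns.
\end{proof}

\section{An archimedean estimate}
The conjugates of $\gamma$ may be large, and Hadamard's inequality is too weak for our purpose. We use instead a discrete analogue of Szeg\H o's bound for Toeplitz determinants, proved by the familiar positivity of a smoothed logarithmic energy.

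\begin{lemma}\label{Small}
Every nonzero $w\times w$ minor $D$ of $\mathbf C$ satisfies
\[\frac2{[k:\Q]}\log|\Nm_{k/\Q}D|\le\frac32w+M+rM\log(1+r\kappa m).\]
\end{lemma}

\begin{proof}
Fix an embedding $\iota\colon k\to\C$. Let $\nu_j$ be the measure on the unit circle that, for each $z\in\mu_m$, gives mass $\delta_{j,z}$ to each of the $b_j$ solutions of $\iota(z\xi_j)y^{b_j}=1$. The measure $\nu=\sum_j\nu_j$ has at most $M$ atoms and total mass at most $M$. Put
\begin{equation}\label{W}
W(y)=\prod_{j,z}|1-\iota(z\xi_j)y^{b_j}|^{\delta_{j,z}}=\exp\int\log|y-y'|\,d\nu(y').
\end{equation}
Let $\Omega$ be the set of the $f$ solutions of $y^f=\iota(x^f)$. The extensions of $\iota$ to $K$ are given by $x\mapsto y\in\Omega$, and the corresponding conjugate of $\gamma$ has absolute value $W(y)$. The matrix $(f^{-1/2}y^t)$, with $y\in\Omega$ and $0\le t<f$, is unitary. So the Cauchy-Binet and Vandermonde formulas give
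\begin{equation}\label{CB}
|\iota D|^2\le\det\bigl((\iota\mathbf C)^*(\iota\mathbf C)\bigr)=f^{-w}\sum_{\{y_1,\dots,y_w\}\subset\Omega}\ \prod_{i\ne i'}|y_i-y_{i'}|\prod_iW(y_i)^2.
\end{equation}

Put $\rho=e^{-1/w}$. For real measures on the unit circle, define
\[\langle\lambda,\lambda'\rangle=-\iint\log|1-\rho y/y'|\,d\lambda(y)\,d\lambda'(y').\]
This symmetric form is positive semidefinite, since $\langle\lambda,\lambda\rangle=\sum_{t\ge1}t^{-1}\rho^t|\int y^t\,d\lambda|^2$. For $|y|=1$ we have $|1-\rho y|^2=(1-\rho)^2+\rho|1-y|^2$, so
\[\log|1-y|\le\log|1-\rho y|+\frac1{2w}.\]
Let $\lambda$ give mass $1$ to each of $y_1,\dots,y_w$. The logarithm of the corresponding summand in \eqref{CB} is then at most
\[\frac{w-1}2+M-w\log(1-\rho)-\langle\lambda,\lambda\rangle-2\langle\lambda,\nu\rangle\le\frac w2+M+w\log w+\langle\nu,\nu\rangle.\]
Here we used $\langle\lambda+\nu,\lambda+\nu\rangle\ge0$ and $1-\rho\ge e^{-1/(2w)}/w$. Now $f^{-w}\binom fw\le(e/w)^w$, and $\langle\nu,\nu\rangle\le r\sum_j\langle\nu_j,\nu_j\rangle$ by the Cauchy-Schwarz inequality. Hence
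\begin{equation}\label{oneplace}
2\log|\iota D|\le\frac32w+M+r\sum_j\langle\nu_j,\nu_j\rangle.
\end{equation}

It remains to average over $\iota$. We have
\[\langle\nu_j,\nu_j\rangle=-b_j\sum_{z,z'\in\mu_m}\delta_{j,z}\delta_{j,z'}\log|1-\rho^{b_j}\iota(z'/z)|.\]
If $z\ne z'$, then $\iota(z'/z)$ runs equally often over the primitive $p^t$th roots of unity for some $t\ge1$. The cyclotomic polynomial $\Phi_{p^t}$ is at least $1$ on $[0,1]$, so such a term has average at most $0$. The terms with $z=z'$ contribute at most
\[-mb_j\log(1-e^{-b_j/w})\le mb_j\log(1+w/b_j).\]
Finally, $\sum_jmb_j\log(1+w/b_j)\le M\log(1+r\kappa m)$ by the concavity of the logarithm. Inserting this in the average of \eqref{oneplace} proves the lemma.
\end{proof}

\section{Higher layers of the $\Z_p$-extensions}

\begin{proof}[Proof of Proposition \ref{Key}]
If $\mathbf C'$ had a nonzero $w\times w$ minor, then Lemmas \ref{Divisible} and \ref{Small} would give
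\[\kappa(\kappa-1)\log m\le\tfrac32\kappa+1+r\log(1+r\kappa m).\]
Since $r\kappa<(2r+1)^2\le m^2$, the last term is at most $3r\log m\le(\kappa-2)^2\log m$. We would get $(3\kappa-4)\log m\le\frac32\kappa+1$, which is false because $\kappa\ge4$ and $\log m>1$.

So the columns of $\mathbf C'$ are linearly dependent over $k$. This means that there are nonzero polynomials $P$ and $A$ over $k$ with
\begin{equation}\label{rational}
P(x)\gamma=A(x),\qquad\deg P<w,\qquad\deg A<w+M.
\end{equation}
Take $\nu$, $W$ and $\Omega$ as in Section 5, with $\iota$ the inclusion. By \eqref{W}, for $y=e^{i\theta}$ we can write
\[\psi(\theta):=\log|A(y)|-\log|P(y)|-\log W(y)=c+\sum_{\alpha\in S}c_\alpha\log|y-\alpha|,\]
where $S$ is a set of at most $2(w+M)$ nonzero complex numbers and the $c_\alpha$ are nonzero real numbers. None of $A$, $P$, $W$ vanishes on $\Omega$. By the conjugates of \eqref{rational} over $k$, the function $\psi$ vanishes at all $f$ points of $\Omega$.

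We show that $S$ meets the unit circle. Among the pairs $(j,z)$ with $\delta_{j,z}\ne0$, choose one with $b_j$ largest. Since $p\nmid b_j$, the equation $z\xi_jy^{b_j}=1$ has a solution of $p$-power order. Let $\alpha_0$ be its product with a primitive $b_j$th root of unity. If $b_{j'}<b_j$, then $\alpha_0^{b_{j'}}$ does not have $p$-power order, so $\alpha_0$ is not an atom of $\nu_{j'}$. As $b_1,\dots,b_r$ are distinct, $\nu(\{\alpha_0\})=\delta_{j,z}$. This is not an integer, whereas the orders of $A$ and $P$ at $\alpha_0$ are integers. Thus $\alpha_0\in S$, and $\psi$ is unbounded near $\alpha_0$.

Suppose that $S$ has $S_1$ points on the unit circle and $S_2$ points off it. We have
\[\psi'(\theta)=\frac i2\sum_{\alpha\in S}c_\alpha\left(\frac y{y-\alpha}-\frac1{1-\bar\alpha y}\right).\]
This rational function of $y$ is nonzero, since $\psi$ is unbounded. It is finite at infinity and has at most $S_1+2S_2$ poles, all simple, so it has at most $S_1+2S_2$ zeros. On the other hand, $S$ cuts the circle into $S_1$ open arcs on which $\psi$ is smooth, so Rolle's theorem provides at least $f-S_1$ zeros. Therefore $f\le2|S|\le4(\kappa+1)M$, contrary to our supposition.
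\end{proof}

\begin{proof}[Proof of Theorem \ref{Layers}]
Suppose that $\ell$ divides one of the two ratios and that $n\ge(d+1)(s+2)$. Then $n\ge s$ and $F=p^{n+1-s}\ge p^{d(s+2)+3}$, so
\[F^{1/d}\ge mp^{2+3/d}\ge4mr^2(2r+1)^{3/r}.\]
In particular $\varepsilon<1$, and Proposition \ref{Key} applies. Since $M\le m\varepsilon f$ and $\kappa+1<\sqrt{3r}+4$, it gives
\[1\le4(\kappa+1)m\varepsilon<\frac{u(r)}{v(r)},\qquad u(r)=\frac{\sqrt{3r}+4}{r^{3/4}},\quad v(r)=(2r+1)^{3/r}.\]
But $u$ and $v$ are decreasing, $v>1$, and
\begin{gather*}
u(1)<6<v(3),\qquad u(4)<2.7<v(8),\qquad u(9)<1.8<v(15),\\
u(16)<1.4<v(35),\qquad u(36)<1.
\end{gather*}
So $u(r)<v(r)$ for every positive integer $r$, a contradiction.
\end{proof}

\section{Counting the exceptional primes}
In this section $p$ is any prime. For a prime $\ell\ne p$, let $g(\ell)$ be the index in $\Z_p^\times$ of the closed subgroup generated by $\ell$. There are at most $g(\ell)$ primes above $\ell$ in $\Q(\mu_{p^t})$. If $t\ge s_p(\ell)$, they remain prime in $\Q(\mu_{p^n})$ for all $n\ge t$.

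The next lemma is the height argument of Horie \cite{Horie1} and of Morisawa and Okazaki \cite{MO}, applied to many primes simultaneously. We use Schinzel's theorem \cite{Schinzel}: a totally real algebraic integer other than $0,\pm1$ has absolute logarithmic Weil height at least $\frac12\log\frac{1+\sqrt5}2>0.24$.

\begin{lemma}\label{Sum}
Let $n,t\ge1$, and let $\mathcal S$ be the set of primes $\ell\nmid2p$ that divide $h_{p,n}/h_{p,n-1}$ and satisfy $s_p(\ell)\le t$. Then
\[\sum_{\ell\in\mathcal S}\frac{\log\ell}{g(\ell)}\le\log(6p^{t+1}).\]
\end{lemma}

\begin{proof}
Let $N$ be the conductor of $\B_{p,n}$, let $\zeta$ have order $N$, and let $\varpi$ be the norm of $1-\zeta$ from $\Q(\zeta)$ to $\B_{p,n}$. Let $\Gamma$ be the Galois group of $\B_{p,n}$, with $\sigma\in\Gamma$ of order $p$, and let $I$ be the augmentation ideal of $\Z[\Gamma]$. Let $E$ be the unit group of $\B_{p,n}$ modulo $\pm1$, and let $C=\varpi^I$. As in the proof of \cite[Theorem 8.2]{Book}, the regulator of $C$ is
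\[\prod_{\chi\ne1}\Bigl|\sum_{a\in(\Z/N\Z)^\times}\chi(a)\log|1-\zeta^a|\Bigr|,\]
where $\chi$ runs over the characters of $\Gamma$. The class number formula then gives $[E:C]=2^{p^n-1}h_{p,n}$.

The kernel $U\subset E$ of the norm to $\B_{p,n-1}$ is a torsion-free module of rank one over
\[R_n=\Z[\Gamma]/(1+\sigma+\dots+\sigma^{p-1})\cong\Z[\mu_{p^n}].\]
It contains $\eta=\varpi^{\sigma-1}\ne1$, so $U=\{\eta^\beta:\beta\in\mathfrak A^{-1}\}$ for a nonzero ideal $\mathfrak A\subset R_n$. For $\ell\nmid2p$ and $\ee$ as in Section 2, we have $(1-\ee)\Z_\ell[\Gamma]=(\sigma-1)\Z_\ell[\Gamma]$. Hence
\[(U/\eta^{R_n})\otimes\Z_\ell=(1-\ee)(E/C\otimes\Z_\ell).\]
As in Lemma \ref{Power}, the order of this group is the $\ell$-part of $h_{p,n}/h_{p,n-1}$. So $\mathfrak A$ has a prime factor above each $\ell\in\mathcal S$.

Put $t'=\min(t,n)$ and $c=\phi(p^{t'})$. For each $\ell\in\mathcal S$, choose such a prime factor. It is generated by a prime ideal $\mathfrak l$ of the subring $\Z[\mu_{p^{t'}}]$, and $\Nm\mathfrak l\ge\ell^{c/g(\ell)}$. Let $\mathfrak a$ be the product of these $\mathfrak l$, so that $\mathfrak a^{-1}\subset\mathfrak A^{-1}$. By Minkowski's theorem, there is a nonzero $\beta\in\mathfrak a^{-1}$ whose $c$ coordinates in the power basis are at most $(\Nm\mathfrak a)^{-1/c}$ in absolute value.

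The height extends to a $\Gamma$-invariant norm on $E\otimes\Q$. Since $\varpi$ is a product of at most $p$ conjugates of $1-\zeta$, the height of $\eta$ is at most $2p\log2$. Schinzel's theorem applied to the unit $\eta^\beta$ now gives
\[0.24<c\,(\Nm\mathfrak a)^{-1/c}\cdot2p\log2.\]
Thus $(\Nm\mathfrak a)^{1/c}<6p^{t+1}$, and the lemma follows.
\end{proof}

We also need the Brun-Titchmarsh inequality \cite{MV}: for $q<X$, a reduced residue class modulo $q$ contains at most $2X/(\phi(q)\log(X/q))$ primes up to $X$.

\begin{proof}[Proof of Theorem \ref{Count}]
We may assume that $X\ge p$. Call a prime $\ell\nmid2p$ \emph{exceptional} if $\sqrt X<\ell\le X$ and $\ell$ divides some ratio $h_{p,n}/h_{p,n-1}$. Since $h_{p,0}=1$, it suffices to count the exceptional primes.

First let $p$ be odd. Put
\[L=\frac{\log X}{\log p}\ge1,\qquad Q=\frac2L\sqrt{\frac Xp}.\]
Then $1\le Q\le X$, the first inequality because $3^{(L-1)/2}\ge L/2$.

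Consider the exceptional primes with $g(\ell)\le Q$. Since $g(\ell)\ge p^{s_p(\ell)-1}$, they satisfy $s_p(\ell)\le t$, where $t=\lceil L\rceil+1$. By Theorem \ref{Layers}, they can occur only in the first $O(pL)$ layers. By Lemma \ref{Sum}, each layer accounts for at most $2Q\log(6p^{t+1})/\log X\ll Q$ of them. So their number is $O(pLQ)=O(\sqrt{pX})$.

Next consider all primes $\ell\le X$ for which $g(\ell)>Q$ and the prime-to-$p$ part of $g(\ell)$ is a given divisor $a$ of $p-1$. Let $j\ge0$ be least with $ap^j>Q$, so that $p^{j+1}\le p^2Q$. These primes lie in the subgroup of index $ap^j$ of $\Z_p^\times$, which consists of $(p-1)/a$ classes modulo $p^{j+1}$. If $L\le8$, these classes contain at most $p+X/Q\ll\sqrt{pX}$ positive integers up to $X$. If $L>8$, the modulus is at most $X^{3/4}$, and the Brun-Titchmarsh inequality bounds the number of primes by $8X/(Q\log X)\ll\sqrt{pX}$. Summing over $a$ proves the theorem for odd $p$.

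Now let $p=2$. In place of Theorem \ref{Layers} we use the result of Fukuda and Komatsu \cite{FK} that, for each odd prime $\ell$, there is an explicit integer $m_\ell=O(\log\ell)$ such that $\ell\nmid h_{2,n}/h_{2,m_\ell}$ for all $n\ge m_\ell$. We may assume that $X$ is large, and choose $t$ with $2^t\asymp\sqrt X/\log X$. The exceptional primes with $s_2(\ell)\le t$ have $g(\ell)\le2^t$. They occur in $O(\log X)$ layers, and by Lemma \ref{Sum} each layer accounts for $O(2^t)$ of them. The remaining primes are congruent to $\pm1$ modulo $2^t$, and there are $O(X/(2^t\log X))$ of these. Both contributions are $O(\sqrt X)$.
\end{proof}

\section{Summary of results and concluding remarks}
Table \ref{Bounds} lists the bounds of Theorem \ref{Layers} for small $p$. For example, no prime with $\ell^{12}\not\equiv1\pmod{169}$, however large, divides $h_{13,n}/h_{13,14}$ for any $n\ge14$.

\begin{table}[ht]
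\caption{Layers $n$ at which $\ell$ can divide $h_{p,n}/h_{p,n-1}$}
\label{Bounds}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Prime} $p$ & $s_p(\ell)=s$ & $\ell^{p-1}\not\equiv1\pmod{p^2}$\\
\hline
$3$ & $n\le2s+3$ & $n\le5$\\
$5,7$ & $n\le3s+5$ & $n\le8$\\
$11,13$ & $n\le5s+9$ & $n\le14$\\
$17$ & $n\le9s+17$ & $n\le26$\\
$19$ & $n\le7s+13$ & $n\le20$\\
\hline
\end{tabular}
\end{table}

By Theorem \ref{Count}, the $\ell$-part of Conjecture \ref{Conj} holds in every layer for almost all primes $\ell\le X$, uniformly for $p\le X^{1-\epsilon}$ with any fixed $\epsilon>0$. As the case $p=2$ shows, the exponent $1/2$ for fixed $p$ needs only a bound $n\ll_p\log\ell$, and not the full strength of Theorem \ref{Layers}.

The conjecture itself remains open. The factor $\phi(p-1)+1$ in Theorem \ref{Layers} comes from the simultaneous approximation in Lemma \ref{Approx}, and we have not been able to replace it by an absolute constant. Even that would not reach the primes $\ell\equiv1\pmod{p^n}$, which the heuristics of \cite{BPR,Miller} single out as the likeliest divisors of $h_{p,n}/h_{p,n-1}$. Lemma \ref{Sum} limits how many such primes can occur, but does not exclude them all.

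\end{document}
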